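\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\newcommand{\parbf}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Angular waists of convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a simple convex $n$-polytope admits a map to an $(n-2)$-dimensional complex such that the exterior angles of the ridges met by any one fiber add up to at most $C(n)$.
For $n=3$ the target can be taken to be a tree, but in general it cannot be the real line.
\end{abstract}
\maketitle

\section{Introduction}

This note is about the waist problem for dihedral angles.
Let $P\subset\RR^n$ be a convex polytope.
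Its closed faces of dimension $n-2$ will be called \emph{ridges}.
Denote by $\theta(R)$ the exterior angle at a ridge $R$; that is, $\pi$ minus the dihedral angle.
Define the \emph{weight} of a set $A\subset\RR^n$ by
\[w(A)=\sum_{R\cap A\ne\varnothing}\theta(R).\]
The problem asks whether $P$ can be mapped to an $(n-2)$-dimensional space so that the weights of all fibers are bounded in terms of $n$ alone.

Combinatorial waists and their relation to dihedral angles were brought up by Gromov \cite[Section 6]{gromov-polytopes}.
The formulation above is the counterpart for convex polytopes of his waist conjecture for positive scalar curvature \cite{gromov-lectures}.
It has two natural readings: the target may be an arbitrary complex, or it may be the space $\RR^{n-2}$.
We show that the first statement is true and the second is false.

\begin{theorem}\label{thm:waist}
For each $n\ge3$ there is a constant $C(n)$ with the following property.
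Any convex polytope $P\subset\RR^n$ admits a continuous map $f\colon P\to K$ to a finite simplicial complex of dimension at most $n-2$ such that
\[w(f^{-1}(\xi))\le w_0+C(n)\]
for all $\xi\in K$, where $w_0$ is the maximal weight of a vertex of $P$.
If $n=3$, then $K$ can be taken to be a tree.
\end{theorem}

Every vertex lies in some fiber, so no map can do better than $w_0$.
Thus the theorem determines the waist up to an additive constant.
If $P$ is simple, then $w_0\le\pi\binom n2$; if $n=3$, then $w_0\le2\pi$.
In both cases the bound depends only on $n$.

\begin{theorem}\label{thm:line}
For any $W$ there is a simple convex polytope $P\subset\RR^3$ such that every continuous function $f\colon P\to\RR$ has a level set of weight larger than $W$.
This holds even if an edge is counted only when the level set meets its interior.
\end{theorem}

At first sight a linear function should do, since the exterior angles of a plane section add up to $2\pi$.
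However, if the plane is almost parallel to an edge $R$, then the angle of the section can be much smaller than $\theta(R)$.

Gromov's \emph{angular distance} between two facets is the minimal sum of exterior angles along a chain of adjacent facets joining them.
Theorem~\ref{thm:waist} bounds the Urysohn $(n-2)$-width of $\partial P$ with respect to this distance.

\begin{corollary}\label{cor:width}
The boundary of a simple convex polytope in $\RR^n$ has an open cover of multiplicity at most $n-1$ such that the facets meeting any one set of the cover lie at angular distance at most $C'(n)$ from each other.
If all exterior angles are at least $\alpha$, then each set meets at most $1+C'(n)/\alpha$ facets.
\end{corollary}

The closest earlier result known to us is the main theorem of \cite{gromov-polytopes}.
It bounds the cubical spread of the angular distance; roughly, $\partial P$ cannot be large in $n-1$ independent directions.
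Its proof smooths the corners and applies an inequality for scalar and mean curvatures; it does not produce a map with small fibers.
The whole polytope need not be small: the ``skyscrapers'' of Adiprasito, described in the same paper, have arbitrarily many facets and exterior angles bounded away from zero.
For three-manifolds of positive scalar curvature, the waist inequality was proved by Liokumovich and Maximo \cite{LM}.

\parbf{Idea of the proof.}
By convexity, a random triangle of any size has bounded expected weight.
We use this to construct a complex which contains grids of all scales and has only light triangles.
Intersection numbers with these triangles assign an $(n-2)$-chain to each ridge, and these chains cancel along every cycle of ridges.
The Hurewicz theorem turns the chains into a map.

For Theorem~\ref{thm:line}, we construct a polytope whose boundary, with the angular distance, looks like a large tree of long tubes.
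The point is that the tubes do not get thin as the tree branches.

\section{Definitions}

The letter $C$ stands for positive constants that depend only on $n$; its value may change from line to line.
We always write $k=n-2$.

\parbf{Polytopes.}
Polytopes are compact and have nonempty interior; their faces are closed.
A polytope in $\RR^n$ is \emph{simple} if every vertex lies in exactly $n$ facets.
In this case two distinct facets with a common point intersect along a ridge.

We regard $P$ as a cell complex and fix an orientation of each face.
The $j$-skeleton of a complex $K$ is denoted by $K^j$.
Chains have integer coefficients, and $g_\#$ is the chain map induced by a cellular map $g$.

The \emph{mean curvature measure} of $P$ is defined by
\[\mu(A)=\sum_R\theta(R)\cdot\vol_k(R\cap A).\]

\parbf{Normal fans.}
Let $P\subset\RR^3$.
The linearity domains of the support function of $P$ cut the unit sphere into convex polygons, which we call \emph{cells}.
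This decomposition is the \emph{normal fan} of $P$.
Its cells correspond to the vertices of $P$.
Two cells share an arc if and only if the corresponding vertices are joined by an edge $R$, and the length of this arc is $\theta(R)$.
The polytope is simple if and only if all cells are triangles.

\parbf{Whitney complex.}
Fix $\eps>0$.
The half-space $\RR^n\times[\eps,\infty)$ is tiled by the cubes $Q\times[\ell,2\ell]$, where $\ell\in\{\eps,2\eps,4\eps,\dots\}$ and $Q$ is a cube of the grid $\ell\cdot\ZZ^n$.
Consider the following pieces:
\begin{itemize}
\item $F\times[\ell,2\ell]$, where $F$ is a face of any dimension of the grid $\ell\cdot\ZZ^n$;
\item $F\times\{\ell\}$, where $F$ is a face of any dimension of the grid $\tfrac\ell2\cdot\ZZ^n$.
\end{itemize}
The boundary of each piece is a union of pieces.
Triangulate them in order of increasing dimension, each time taking the cone from the center over the boundary.

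The resulting triangulation $H$ of the half-space will be called the \emph{Whitney complex}.
Each of its simplices lies in a tile, and each point lies in at most $N_0=N_0(n)$ simplices.
The boundary $H_0=\RR^n\times\{\eps\}$ will be identified with $\RR^n$.

\section{Preliminary statements}

\begin{lemma}\label{lem:small}
Every set of sufficiently small diameter has weight at most $w_0$.
\end{lemma}

\begin{proof}
There are finitely many ridges, and they are compact.
So the ridges that meet a sufficiently small set have a common point, and therefore a common vertex.
\end{proof}

\begin{lemma}\label{lem:growth}
If $Q$ is an open cube with side $s$, then $\mu(Q)\le\pi n(n-1)\cdot s^k$.
\end{lemma}

\begin{proof}
The total mean curvature measure of a polytope equals $2\pi V_k$, where $V_k$ is the $k$-th intrinsic volume.
The latter is monotone under inclusion of convex bodies; see \cite[Sections 4.2 and 5.1]{schneider}.
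We may assume that $Q$ meets $P$.
The polytopes $P$ and $P\cap\bar Q$ coincide in $Q$, so
\[\mu(Q)\le2\pi V_k(P\cap\bar Q)\le2\pi V_k(\bar Q)=2\pi\tbinom n2\cdot s^k.\qedhere\]
\end{proof}

\parbf{Light triangles.}
Let $p\colon H\to\RR^n$ be linear on each simplex.
We call $p$ \emph{generic} if the following holds for any simplex $\sigma$ of $H$ and any face $G$ of $P$.
If $\dim\sigma+\dim G<n$, then $p(\sigma)$ misses $G$.
If $\dim\sigma+\dim G=n$, then the affine hulls of $p(\sigma)$ and $G$ are transversal.

Choosing a grid by averaging goes back to Federer and Fleming \cite{FF}; it was applied to waists by Guth \cite{guth}.
We need to make such a choice on all scales at once.

\begin{lemma}\label{lem:light}
There is a generic map $p\colon H\to\RR^n$ such that
\begin{enumerate}
\item[(a)] $|p(x)-x|\le\eps$ for any $x\in H_0$;
\item[(b)] $w(p(\tau))\le C$ for any triangle $\tau$ of $H$;
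\item[(c)] $w(p(\tau))=0$ for all but finitely many triangles $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Send each vertex $(x,t)$ of $H$, independently, to a uniformly distributed point of the ball with center $x$ and radius $t$.
Then (a) holds, and $p$ is generic almost surely.

Let $\tau$ be a triangle in a tile with side $\ell$.
The images $a_0,a_1,a_2$ of its vertices lie in a fixed open cube $Q_\tau$ with side $6\ell$, and their joint density is at most $C\ell^{-3n}$.
Fix a ridge $R$ and the differences $a_1-a_0$ and $a_2-a_0$.
The positions of $a_0$ for which the triangle meets $R\cap Q_\tau$ form the Minkowski sum of $R\cap Q_\tau$ and a triangle of area at most $C\ell^2$.
This set has volume at most $C\ell^2\cdot\vol_k(R\cap Q_\tau)$.
Integrating over the two differences and summing over the ridges, we get the following bound for the expectation:
\[e_\tau:=\mathbb{E}\,w(p(\tau))\le C\cdot\mu(Q_\tau)/\ell^k.\]

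Now enumerate the vertices and fix their images one by one.
For each triangle $\tau$, keep track of the conditional expectation of $w(p(\tau))$ given the choices made so far.
It changes only when we fix a vertex of $\tau$.
By Markov's inequality, the probability that it then grows by a factor of more than $2N_0$ is at most $\frac1{2N_0}$.
Each vertex lies in at most $N_0$ triangles, so with probability at least $\frac12$ this happens for none of them.

Genericity is a countable list of almost sure conditions, each involving finitely many vertices.
By Fubini's theorem, for almost every choice they all keep conditional probability $1$.
Making a choice with both properties at each step, we get a generic map such that
\[w(p(\tau))\le(2N_0)^3\cdot e_\tau\le C\cdot\mu(Q_\tau)/\ell^k\]
for all $\tau$.
Lemma~\ref{lem:growth} implies (b).

The measure $\mu$ is finite.
So for large $\ell$ the last bound is smaller than every exterior angle of $P$, and the weight has to vanish.
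For each of the remaining values of $\ell$, only finitely many cubes $Q_\tau$ meet $P$.
Hence (c) follows.
\end{proof}

\parbf{From chains to maps.}
In the next lemma we attach cones over skeleta to reduce an extension problem to homology.
Modifications of this kind are standard in cohomological dimension theory; compare \cite{walsh}.

\begin{lemma}\label{lem:realization}
Assume $k\ge2$.
Let $K_0$ be a finite simplicial complex of dimension at most $k$, and let $g\colon P^{k-1}\to K_0$ be a cellular map.
Suppose that a homomorphism $c\colon C_k(P)\to C_k(K_0)$ vanishes on cycles and satisfies
\[\partial c(R)=g_\#(\partial R)\]
for each ridge $R$.
Let $K_R\subset K_0$ be a subcomplex containing $g(\partial R)$ and the support of $c(R)$.

Then there are a finite $k$-dimensional complex $K\supset K_0$ and a continuous map $f\colon P\to K$ such that $f(R)\cap K_0\subset K_R$ for each ridge $R$, and the sets $f(R)\setminus K_0$ are pairwise disjoint.
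\end{lemma}

\begin{proof}
Suppose we attach to a nonempty complex of dimension at most $k$ the cone over its $(k-1)$-skeleton.
The result still has dimension at most $k$.
It is $(k-1)$-connected, since its $(k-1)$-skeleton lies in the cone.

Apply this operation to each $K_R$, with a separate tip for each ridge, and denote the result by $L_R$.
Apply it once more to $K_0\cup\bigcup_RL_R$, and denote the result by $K$.

Since $L_R$ is $(k-1)$-connected, $g|_{\partial R}$ extends to a map $f\colon R\to L_R$.
The difference $c(R)-f_\#(R)$ is a $k$-cycle in $L_R$.
By the Hurewicz theorem \cite[Theorem 4.32]{hatcher}, it is represented by a map of the $k$-sphere to $L_R$.
Adding this sphere to $f|_R$ relative to $\partial R$, we achieve $f_\#(R)=c(R)$.

We have obtained a map $f\colon P^k\to K$ with $f(R)\subset L_R$, which gives the required properties of $f(R)$.
Since $c$ vanishes on cycles, $f$ induces zero on $H_k$.
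The skeleton $P^k$ is $(k-1)$-connected and $k$-dimensional, so it is homotopy equivalent to a wedge of $k$-spheres.
By the Hurewicz theorem for $K$, the map $f$ is null-homotopic.
Therefore it extends to $P$.
\end{proof}

\section{The proof}

Lemma~\ref{lem:realization} is not available for $k=1$, so the three-dimensional case is treated separately.

\begin{proof}[Proof of Theorem~\ref{thm:waist} for $n=3$]
Start with a cube that contains $P$ in its interior, and cut it recursively into closed boxes.
A box $B$ with longest side $a$ is cut in two by a closed rectangle perpendicular to this side and passing through its middle third.
The positions of the rectangle for which it meets an edge $R$ form an interval no longer than $R\cap B$.
So the average weight of the rectangle is at most $3\mu(B)/a$.
By Lemma~\ref{lem:growth}, we can choose a cut of weight at most $C$.

The diameters of the boxes tend to zero.
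We stop when all of them are small enough for Lemma~\ref{lem:small}.
The boxes of all generations are the nodes of a finite rooted tree $K$.

If $B$ is a leaf, set $S_B=B$.
Otherwise, let $S_B$ be the union of $\partial B$ and the cut of $B$.
Each of the six sides of a box lies in an earlier cut or in the boundary of the first cube.
Therefore
\[w(S_B)\le w_0+C\]
for every node $B$.

Given a set $A\subset P$, denote by $K(A)$ the subgraph spanned by the nodes $B$ such that $S_B$ meets $A$.
For a point $x\in P$, descend from the root through the boxes containing $x$ until $x\in S_B$ for the first time.
Then $K(\{x\})$ consists of this box and all its descendants that contain $x$.
In particular, $K(\{x\})$ is a tree, and it includes every leaf containing $x$.

A face $G$ of $P$ is connected, and the leaves form its finite closed cover.
So any two leaves meeting $G$ are joined by a chain of leaves in which consecutive ones share a point of $G$.
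It follows that $K(G)$ is a tree as well.

Since trees are contractible, we can construct $f\colon P\to K$ by induction over the skeleta so that $f(G)\subset K(G)$ for every face $G$.
Given $\xi\in K$, let $B$ be a node closest to $\xi$.
If an edge $R$ meets $f^{-1}(\xi)$, then $B\in K(R)$; that is, $R$ meets $S_B$.
Hence $w(f^{-1}(\xi))\le w(S_B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:waist} for $n\ge4$]
Fix a small $\eps>0$, depending on $P$.
Let $H$ be the Whitney complex, and let $p$ be provided by Lemma~\ref{lem:light}.
Denote by $h$ the sum of the coherently oriented $(n+1)$-simplices of $H$.
This is a locally finite chain, and $b=\partial h$ is a fundamental cycle of $H_0$.

For a face $G$ of codimension $j$, define a cochain $\chi_G\in C^j(H)$ by letting $\chi_G(\sigma)$ be the intersection number of $p(\sigma)$ and $G$.
Extend this definition linearly to chains of faces.
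Since $p$ is generic, these numbers are defined, and
\[\delta\chi_G=\pm\chi_{\partial G}.\]
Here and below, the signs depend only on the dimensions.

Fix an order of the vertices of $H$.
It defines the simplicial cap product, which satisfies
\begin{equation}\label{eq:cap}
\partial(z\frown\chi)=(-1)^j\cdot(\partial z\frown\chi-z\frown\delta\chi)
\end{equation}
for a chain $z$ and a $j$-cochain $\chi$; see \cite[Section 3.3]{hatcher}.
Recall that $\sigma\frown\chi$ is a face of $\sigma$ multiplied by the value of $\chi$ on another face of $\sigma$.

\smallskip\noindent\emph{Two chain maps.}
Since $\partial b=0$, we can choose the signs so that
\[\beta(G)=\pm\, b\frown\chi_G\]
defines a chain map $C_*(P)\to C_*(H_0)$.
By \ref{lem:light}(a), the map $p|_{H_0}$ is proper and has degree one.
So we may assume that the coefficients of $\beta(v)$ add up to $1$ for each vertex $v$.
Also by \ref{lem:light}(a), the support of $\beta(G)$ lies within distance $C\eps$ of $G$.

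Subdivide $P^{k-1}$ and take a simplicial approximation $g\colon P^{k-1}\to H_0$ of the inclusion into $\RR^n$.
This map is cellular and moves points by at most $C\eps$.

Let us construct homomorphisms $E\colon C_j(P)\to C_{j+1}(H_0)$ for $j\le k-1$ such that
\begin{equation}\label{eq:homotopy}
g_\#-\beta=\partial E+E\partial,
\end{equation}
and the support of $E(G)$ lies within distance $C\eps$ of $G$.
Suppose that $E$ is defined on the faces of dimension less than $\dim G$.
Then $g_\#(G)-\beta(G)-E(\partial G)$ is a reduced cycle in the $C\eps$-neighborhood of $G$.
This neighborhood is convex, so the cycle bounds in the subcomplex formed by the closed simplices that meet it.
Let $E(G)$ be a chain in this subcomplex with this boundary.
The constant grows at each step, but there are only $k$ steps.

\smallskip\noindent\emph{The chains $c(R)$.}
By \ref{lem:light}(c), the cochain $\chi_R$ has finite support for each ridge $R$.
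So $h\frown\delta\chi_R$ is a finite chain; its dimension is $(n+1)-3=k$.
By \eqref{eq:cap},
\[\partial(h\frown\delta\chi_R)=-b\frown\delta\chi_R=\pm\beta(\partial R).\]
Set
\[c(R)=E(\partial R)\pm h\frown\delta\chi_R,\]
where the sign is chosen so that the second term has boundary $\beta(\partial R)$.
By \eqref{eq:homotopy}, we get $\partial c(R)=g_\#(\partial R)$.
Both terms depend linearly on $\partial R$, so $c$ vanishes on cycles.

Let $K_R$ be the smallest subcomplex of $H$ that contains $g(\partial R)$ and the support of $c(R)$.
Set $K_0=\bigcup_RK_R$.
This is a finite complex of dimension at most $k$, and Lemma~\ref{lem:realization} provides a map $f\colon P\to K$.

\smallskip\noindent\emph{Weights of the fibers.}
If $\xi\notin K_0$, then $f^{-1}(\xi)$ meets at most one ridge, so its weight is less than $\pi$.

Assume that $\xi\in K_0$ and $f^{-1}(\xi)$ meets a ridge $R$.
Then $\xi\in K_R$, so one of the following holds:
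\begin{enumerate}
\item[(i)] $\xi$ lies in $H_0$, within distance $C\eps$ of $R$;
\item[(ii)] $\xi$ lies in an $(n+1)$-simplex of $H$ which has a triangular face $\tau$ such that $p(\tau)$ meets $R$.
\end{enumerate}
Since $\eps$ is small, Lemma~\ref{lem:small} implies that the ridges in (i) contribute at most $w_0$.
At most $N_0\binom{n+2}3$ triangles can appear in (ii).
By \ref{lem:light}(b), the ridges in (ii) contribute at most $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:width}]
Let $f\colon P\to K$ be as in Theorem~\ref{thm:waist}, and set $C'(n)=\pi\binom n2+C(n)$.
The sets $f(R)$ are compact, so each point of $K$ has a neighborhood whose preimage has weight at most $C'(n)$.
Refine these neighborhoods to an open cover of multiplicity at most $n-1$.
Pull it back to $\partial P$ and pass to connected components.

Let $U$ be one of the resulting sets.
Since $U$ is connected and $P$ is simple, the facets meeting $U$ form a connected graph whose edges are the ridges meeting $U$.
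The angles of these ridges add up to at most $C'(n)$, and both statements follow.
\end{proof}

\section{The example}

In this section we prove Theorem~\ref{thm:line}.
Surfaces built from trees were used to bound sweepouts from below by Frankel and Katz \cite{FK} and by Liokumovich \cite{liokumovich}.
The argument with three branches is borrowed from graph searching; see Parsons \cite{parsons}.
Our task is to fit a suitable tree into the normal fan of a convex polytope.

\parbf{Subdividing a cell.}
Start with the octahedron with support function $\max\{|x|,|y|,|z|\}$.
One of its cells is the radial projection of the square $\Sigma=[-1,1]^2\times\{1\}$.
We identify $\Sigma$ with this cell.
Line segments correspond to geodesic arcs, and the spherical length of a curve in $\Sigma$ is at least a third of its planar length.

\begin{lemma}\label{lem:subdivide}
Let a polygon $D\subset\Sigma$ be a cell of a normal fan.
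Let $\phi\colon D\to\RR$ be a convex piecewise linear function that vanishes on $\partial D$.
Then subdividing $D$ into the linearity domains of $\phi$ gives the normal fan of another convex polytope.
\end{lemma}

\begin{proof}
Extend $\phi$ to the cone over $D$ as a positively homogeneous function of degree one, and by zero to the rest of $\RR^3$.
Add a small positive multiple of this extension to the support function.
The old creases remain strictly convex, and the new ones are strictly convex as well.
So the sum is the support function of a polytope with the required fan.
\end{proof}

We use two instances of this lemma.
All polygons below are convex.
\begin{enumerate}
\item[(A)] Let $D'$ be a polygon or a point in the interior of $D$.
Take the largest convex function $\phi\le0$ such that $\phi\le-1$ on $D'$.
If $D'$ is a polygon, then it becomes a cell.
All new arcs other than its sides join a vertex of $D$ to a vertex of $D'$.
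The other new cells are triangles, unless $D$ and $D'$ have sides with the same outer normal.

\item[(B)] Let three polygons in the interior of $D$ be strictly separated from each other by two parallel lines.
Choose a convex piecewise linear function $\psi$ that is negative on $D$ and has creases exactly along these lines.
Take the largest convex function $\phi\le0$ such that $\phi\le\psi$ on the three polygons.
Each affine piece of $\psi$ equals the prescribed upper bound on one polygon and is strictly below it elsewhere.
So all three polygons become cells.
\end{enumerate}

\parbf{Long tubes.}
For a large integer $q$, set $N=q^2$ and $M=q^3$.
Let $\Pi_0,\dots,\Pi_M$ be concentric regular $N$-gons, where $\Pi_j$ has circumradius $r_j=\cos^{2j}\frac\pi N$ and is rotated by the angle $j\cdot\frac\pi N$.
Each of them lies in the interior of the previous one.
Applying (A) successively, we cut the annulus between $\Pi_0$ and $\Pi_M$ into triangles.

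An edge path across this annulus uses at least $M$ edges that join consecutive polygons.
Each of these edges has length at least $r_M\sin\frac\pi N$.
As $q\to\infty$, we have
\begin{equation}\label{eq:tube}
r_M\to1\qquad\text{and}\qquad M\cdot r_M\sin\tfrac\pi N\to\infty.
\end{equation}
Thus the annulus becomes thin, while the edge paths across it become long.
The same holds after any fixed affine transformation.

\parbf{Blocks.}
Fix $L>0$.
Let $D\subset\Sigma$ be a cell of planar diameter larger than $1$.
We define by induction how to turn $D$ into a \emph{block of depth $d$}.
For $d=0$ we do nothing.

Let $d\ge1$.
The interior of $D$ contains a segment longer than $1$.
So it contains three thin ellipses with major axes longer than $1$, strictly separated by two parallel lines.
Choose an affine map from the unit disc onto the $i$-th ellipse, and denote by $D_i^+$ and $D_i$ the images of $\Pi_0$ and $\Pi_M$.

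Use (B) to make $D_1^+,D_2^+,D_3^+$ cells.
Then use (A) to subdivide each annulus between $D_i^+$ and $D_i$ as above.
By \eqref{eq:tube}, we can take $q$ so large that each $D_i$ has planar diameter larger than $1$ and the following holds.
\begin{enumerate}
\item[$(*)$] Any path along the arcs of the fan from $D_i$ to the complement of $D_i^+$ has spherical length larger than $L$.
\end{enumerate}
Finally, turn each $D_i$ into a block of depth $d-1$.

\begin{proof}[Proof of Theorem~\ref{thm:line}]
We may assume $W>0$.
Set $L=3W$, and turn $\Sigma$ into a block of depth $d>6L$.
Then subdivide every nontriangular cell from an interior point using (A); the other five cells of the octahedron are treated in the same way.
The annuli are not affected, so $(*)$ still holds.
We get the normal fan of a simple polytope $P$.

Each block of depth $0$ now contains a triangular cell of planar diameter larger than $\frac12$.
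Choose one such cell in each of these blocks and call it \emph{marked}.
From now on all lengths are spherical; the marked cells have diameter larger than $\frac16$.

Let $f\colon P\to\RR$ be continuous.
Enumerate the vertices of $P$ so that $f(v_1)\le f(v_2)\le\cdots$.
At time $s$, color the cells of $v_1,\dots,v_s$ black and the remaining cells white.
Denote by $\Gamma_s$ the union of the arcs between black and white cells.
We will show that some $\Gamma_s$ is longer than $L$.
Assume the contrary.

Being a cycle modulo $2$, the graph $\Gamma_s$ is an edge-disjoint union of simple closed curves.
A generic path from a black cell to a white cell crosses $\Gamma_s$ an odd number of times.
So one of these curves separates the interiors of the two cells.

If both cells are marked, then this curve has length at least $\frac16$.
Indeed, otherwise the curve, together with one of the two discs it bounds, would lie in a ball of radius $\frac1{12}$.
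Such a ball cannot contain a marked cell.

\smallskip\noindent\emph{Claim.}
For each block $D$ of depth $j\ge1$ there is a time $s$ such that $D$ contains marked cells of both colors, and $\Gamma_s$ contains $j$ disjoint simple closed curves, each of which meets $D$ and has length at least $\frac16$.

\smallskip
If $j=1$, take the time when the first of the three marked cells in $D$ becomes black.
A curve that separates it from another one has to meet $D$, since $D$ is connected.

Let $j>1$, and let $s_1,s_2,s_3$ be the times provided by the claim for $D_1,D_2,D_3$.
We may assume that $s_1\le s_2\le s_3$; set $s=s_2$.
At this time $D_1$ has a black marked cell and $D_3$ has a white marked cell.
Let $\gamma\subset\Gamma_s$ be a simple closed curve that separates them.
It meets $D$ and has length at least $\frac16$.
It does not lie in $D_2^+$, since the complement of $D_2^+$ is connected and contains both cells.

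Suppose that $\gamma$ meets one of the $j-1$ curves provided for $D_2$.
Then $\Gamma_s$ contains a simple path from $D_2$ to the complement of $D_2^+$.
By $(*)$, this path is longer than $L$, contrary to our assumption.
So $\gamma$ is disjoint from these curves, and the claim follows.

\smallskip
For $D=\Sigma$, the claim gives a graph $\Gamma_s$ of length at least $d/6>L$, a contradiction.

Thus $\Gamma_s$ is longer than $L$ for some $s$.
Set $t=f(v_s)$.
The arcs of $\Gamma_s$ correspond to edges of $P$ with $f\le t$ at one end and $f\ge t$ at the other.
The image of the interior of such an edge is an interval, possibly degenerate, whose closure contains $t$.
Hence, for a sufficiently small $\eta>0$, each of these images contains $t-\eta$, $t$ or $t+\eta$.
One of the three level sets meets the interiors of edges with total angle larger than $L/3=W$.
\end{proof}

\section{Final remarks}

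\parbf{Dimension of the target.}
In Theorem~\ref{thm:waist} one cannot replace $n-2$ by $n-3$, even for simple polytopes with all exterior angles at least $\alpha(n)>0$.

Take a polytope close to the unit ball in $\RR^{n-1}$, and slightly truncate all its proper faces in order of increasing dimension.
We get a simple polytope $\{\langle\nu_i,x\rangle\le a_i\}$, where $|\nu_i|=1$, with facets of diameter less than a given $\eta$.
Label each facet by the dimension $m_i\in\{0,\dots,n-2\}$ of the face it came from.
Adjacent facets have different labels.
For small $\eps$, the polytope
\[P=\{\,(x,y)\in\RR^{n-1}\times\RR : |y|\le\eps,\ \langle\nu_i,x\rangle+m_i y\le a_i\ \text{for all}\ i\,\}\]
is a combinatorial prism.
The normals of its adjacent facets have different latitudes from a fixed finite list, so its exterior angles are at least $\alpha(n)$.

The boundary of its top facet is an almost round $(n-2)$-sphere tiled by ridges of diameter less than $2\eta$.
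By the Lebesgue covering theorem, any map of this sphere to an $(n-3)$-complex has a fiber with a connected component of diameter at least $1/C$.
The weight of this fiber tends to infinity as $\eta\to0$.

\parbf{Closed ridges.}
It is essential that the ridges in Theorem~\ref{thm:waist} are closed.
If only their interiors were counted, one could collapse $P^{k-1}$ to a point and send each ridge to its own segment issuing from this point.

\parbf{Finite intersections.}
The map in Theorem~\ref{thm:waist} can be made finite-to-one on the ridges.
By simplicial approximation, we may assume that $f|_{P^k}$ is simplicial; the image of each ridge stays in the subcomplex used in the proof.

Consider the nonempty multisets of at most $k+1$ vertices of $K$ whose supports are simplices.
Order them by inclusion, and let $\tilde K$ be the order complex; it has dimension $k$.
Taking the support defines a deformation retraction $r$ of $\tilde K$ onto the barycentric subdivision of $K$.

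Send each simplex of $P^k$ to the multiset of the images of its vertices.
This defines a nondegenerate simplicial map $\tilde f$ from the barycentric subdivision of $P^k$ to $\tilde K$, and $r\circ\tilde f$ is the barycentric subdivision of $f$.
So $\tilde f$ is null-homotopic and extends to $P$, with the same bound on the weights.

\parbf{What is not decided here.}
Theorem~\ref{thm:line} disproves the version with Euclidean targets in dimension three.
We do not know whether it fails for each $n\ge4$.
The angles in our example are not bounded away from zero, so it says nothing about Euclidean targets under such a bound.
We have made no attempt to optimize $C(n)$.

\end{document}
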